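\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbT}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{\mathbb{V}ar}
\DeclareMathOperator{\Cov}{\mathbb{C}ov}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of general noise sensitivity]{A short proof of general noise sensitivity,\\
with applications to 2D directed polymers}
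\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Caravenna and Donadini
that extends the Benjamini--Kalai--Schramm criterion, in quantitative form, to real
functions of general independent random variables. It uses only Taylor's formula and
the inequalities of H\"older, Minkowski and Jensen. It improves the constants, and it shows
that the moment assumption can be weakened to an $L^1$--$L^2$ comparison, which is also necessary.

We also derive their two results on critical 2D directed polymers, enhanced noise sensitivity
and independence of the Stochastic Heat Flow from the white noise, directly from Harris'
inequality. This gives rates and removes the restriction to finitely valued disorder.
\end{abstract}

\maketitle

\section{Introduction}

A function $f(\omega)$ of many independent random variables is \emph{noise sensitive} when
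resampling a small fraction of the variables decorrelates its value. For Boolean functions of
bits, Benjamini, Kalai and Schramm \cite{BKS} proved that this happens as soon as the sum of the
squared influences is small. Caravenna and Donadini \cite{CD} extended this BKS criterion to a large
class of real functions of general random variables. Their main theorem, \cite[Theorem~2.9]{CD},
bounds the correlation by a power of the sum of squared $L^1$ influences.

To our knowledge, theirs is the only earlier proof in this generality. Besides a martingale estimate,
it has two substantial parts. The first represents $f$ as a multilinear polynomial in orthonormal
ensembles, in order to import hypercontractivity from \cite{MOO} and extend it by
approximation. The second reaches small noise levels by bounding the chaos expansion degree by degree
and optimising a cut-off.

In this paper we keep the martingale estimate and dispense with both of these parts. The first is replaced by
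one application of Minkowski's inequality to the sections of $f$, carried out from $L^p$ to $L^2$ with
$p<2$. The second is replaced by one application of Jensen's inequality. The result is
\emph{the same theorem with better constants} (see Theorem~\ref{th:main}). Since moments above the second
play no role in these steps, we also obtain a \emph{necessary and sufficient condition}
for the BKS criterion in this framework (see Theorem~\ref{th:minimal}).

In \cite{CD} the criterion is then applied to 2D directed polymers and to the
Stochastic Heat Flow (SHF), for disorder taking finitely many values. We show that \emph{these applications
need neither influences nor hypercontractivity}. Partition functions are monotone in the disorder,
and for monotone functions decorrelation already implies asymptotic independence
(see Theorem~\ref{th:polymer} and Corollary~\ref{cor:SHF}).

The results on noise sensitivity are stated in Section~\ref{sec:ns} and proved in
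Section~\ref{sec:proof}. Directed polymers are treated in Section~\ref{sec:polymer}.
The proof of the main theorem occupies Subsections~\ref{sec:prep}--\ref{sec:proofmain}.

\section{Main results for noise sensitivity}\label{sec:ns}

Let $\omega=(\omega_i)_{i\in\bbT}$ be independent random variables with laws $\mu_i$ on arbitrary
measurable spaces, where $\bbT$ is finite or countable. The configuration $\omega^\eps$ is obtained by
replacing each $\omega_i$ by a fresh copy with probability $\eps$, independently over $i$.
We write $\bbE_k$ for integration over $\omega_k$ alone, and for $f=f(\omega)\in L^2$ we set
\[
 \delta_k f:=f-\bbE_k f\,,\qquad \cW[f]:=\sum_{k\in\bbT}\|\delta_k f\|_1^2\,.
\]

\subsection{Binary setting}

The first power-law form of the BKS criterion is due to Keller and Kindler \cite{KK}. For symmetric bits,
van Handel (see \cite{Ros}), building on \cite{R06,FS}, gave a short martingale proof of
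\begin{equation}\label{eq:bound}
 \Cov[f(\omega^\eps),f(\omega)]\le \Var[f]^{1-\gamma}\,\cW[f]^{\gamma}
\end{equation}
with $\gamma=\eps/(2-\eps)$. Ivanisvili and Zhang \cite{IZ} adapted it to biased bits.
Semigroup proofs of related bounds were given by Bouyrie \cite{Bou} and by Ahlberg, Hillairet and
Toropova \cite{AHT}. These short proofs take as input a semigroup that is hypercontractive on all
functions. For general laws $\mu_i$ the resampling semigroup is not, and one has to restrict the class of functions.

\subsection{Our setting}

We adopt the framework of \cite{CD}. For each $i$ fix a closed separable subspace
$\cV_i\subseteq L^2(\mu_i)$ that contains the constants, and define:
\begin{itemize}
\item $\cV$, the space of $f(\omega)\in L^2$ such that, for every $i$ and a.e.\ $(\omega_j)_{j\ne i}$,
the section $\omega_i\mapsto f(\omega)$ lies in $\cV_i$;
\item $\cX$, the set of all \emph{centred} random variables $g(\omega_i)$ with $i\in\bbT$ and $g\in\cV_i$.
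\end{itemize}
We exclude the trivial case $\cX=\{0\}$. Assumption~2.2 of \cite{CD} says that $f\in\cV$ and that the following holds.

\begin{assumption}\label{hyp}
There are $q\in(2,\infty)$ and $M_q<\infty$ such that $\|X\|_q\le M_q\|X\|_2$ for all $X\in\cX$.
\end{assumption}

This covers all $L^2$ functions of i.i.d.\ finitely valued variables. It also covers all polynomial chaos
(multilinear series) in standardised real variables with bounded $q$-th moments, by taking for $\cV_i$ the affine functions.

\subsection{General criteria for noise sensitivity}

As in \cite{CD}, let $\eta_q$ be the largest $\eta\ge0$ such that
\begin{equation}\label{eq:eta}
 \|a+\eta X\|_q\le\|a+X\|_2\qquad\forall a\in\R,\ X\in\cX\,.
\end{equation}

\begin{theorem}[General noise sensitivity]\label{th:main}
Under Assumption~\ref{hyp} we have
\begin{equation}\label{eq:etabounds}
 \frac1{M_q\sqrt{q-1}}\le\eta_q\le\frac1{\sqrt{q-1}}\,,
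\end{equation}
and for every $f\in\cV$ and $\eps\in(0,1)$ the bound \eqref{eq:bound} holds with
\begin{equation}\label{eq:gamma}
 \gamma=\Big(1-\frac2q\Big)\min\bigg\{1,\ \frac{\log(1-\eps)}{\log\eta_q^2}\bigg\}>0\,.
\end{equation}
\end{theorem}

\begin{remark}[Comparison with \cite{CD}]\label{rem:compare}
The covariance in \eqref{eq:bound} is at most $\Var[f]$, so \eqref{eq:bound} remains true when $\gamma$
is decreased. The bound in \cite[Theorem~2.9]{CD} is \eqref{eq:bound} with an extra factor $4$, and with an
exponent that equals \eqref{eq:gamma} for $\eps\le\frac12(1-\eta_q^2)$ and is constant for larger $\eps$.
It therefore follows from Theorem~\ref{th:main}. As $\eps\downarrow0$ we have $\gamma\sim\alpha_q\eps$ with the same slope
\[
 \alpha_q=\frac{1-2/q}{\log\eta_q^{-2}}\le\frac{q-2}{q\log(q-1)}<\frac12\,,
\]
where we used $\log x>2\frac{x-1}{x+1}$ for $x>1$. The lower bound in \eqref{eq:etabounds} is twice the one in \cite{CD}.
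\end{remark}

The theorem also contains Theorems~2.10, 2.17 and~2.15 of \cite{CD}, which we list in this order.

\begin{corollary}\label{cor:all}
Fix $\eps\in(0,1)$.
\begin{enumerate}
\item[(a)] \emph{General BKS criterion.} Let $f_N\in\cV$, where the spaces $\cV_i$ may depend on $N$ but satisfy
Assumption~\ref{hyp} with the same $q$ and $M_q$. If $\sup_N\Var[f_N]<\infty$ and $\cW[f_N]\to0$, then
$\Cov[f_N(\omega^\eps),f_N(\omega)]\to0$.
\item[(b)] \emph{Refined bound.} If Assumption~\ref{hyp} holds with exponent $\bar q$, then \eqref{eq:bound} holds on $\cV$
with $\gamma=1-2/q(\eps)$, where $q(\eps):=\sup\{q\in(2,\bar q]:\eta_q^2\ge1-\eps\}$.
If $\eta_q=1/\sqrt{q-1}$ for all $q>2$, as for symmetric bits, it holds with $\gamma=\eps/(2-\eps)$.
\item[(c)] \emph{Enhanced noise sensitivity.} Let the $\omega_i$ be i.i.d.\ and finitely valued, and let
$f_N=(f_N^{(1)},\dots,f_N^{(m)})$ satisfy $\sum_j\cW[f_N^{(j)}]\to0$. Then
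$\Cov[\varphi(f_N(\omega^\eps)),\psi(f_N(\omega))]\to0$ for all bounded Lipschitz $\varphi,\psi:\R^m\to\R$.
\end{enumerate}
\end{corollary}

\subsection{A minimal assumption}

It is asked in \cite[Section~2.7]{CD} how far Assumption~\ref{hyp} can be relaxed.
For the classes $\cV$, our proof gives the exact answer.

\begin{theorem}[Minimal assumption]\label{th:minimal}
Suppose, in place of Assumption~\ref{hyp}, that for some $M<\infty$
\begin{equation}\label{eq:L1L2}
 \|X\|_2\le M\,\|X\|_1\qquad\forall X\in\cX\,.
\end{equation}
Then \eqref{eq:bound} holds for all $f\in\cV$ and $\eps\in(0,1)$, with
$\gamma=\frac12\min\big\{1,\frac{-\log(1-\eps)}{\log(6M^2)}\big\}$.

Conversely, if \eqref{eq:L1L2} fails for every $M$, there are $f_N\in\cV$ with $\Var[f_N]=1$ and $\cW[f_N]\to0$
such that $\Cov[f_N(\omega^\eps),f_N(\omega)]=1-\eps$.
\end{theorem}

In particular, the BKS criterion holds for polynomial chaos in i.i.d.\ variables that merely have finite variance.

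\subsection{Concluding remarks}

The individual tools in this paper are known. Lemma~\ref{lem:rio} is a special case of an inequality of
Rio \cite{Rio}; see also \cite{RX}. Tensorisation by Minkowski's inequality goes back to Bonami \cite{Bon},
and hypercontractivity for multilinear forms in general random variables was developed in \cite{KS,MOO}.
Step~2 in Subsection~\ref{sec:key} is van Handel's martingale argument, used also in \cite{IZ,CD}, and Step~3
is the standard log-convexity of a symmetric semigroup. Lemma~\ref{lem:newman} is Newman's covariance
inequality \cite{New}. Our contribution is to show that these tools suffice, and that they yield the stronger statements above and
in Section~\ref{sec:polymer}. We do not revisit the Modified Tribes example of \cite{CD}, which shows that the
exponent $\eps/(2-\eps)$ is optimal.

\section{Application to 2D directed polymers and SHF}\label{sec:polymer}

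\subsection{Setting}

Let $(\omega(n,z))_{(n,z)\in\N\times\Z^2}$ be i.i.d.\ real random variables with mean zero, variance one and
$\lambda(\beta):=\log\bbE[e^{\beta\omega(n,z)}]<\infty$ for $\beta>0$. Let $S$ be the simple random walk on $\Z^2$, with
expectation $\mathrm E$ and $n$-step kernel $Q_n$. Given $\beta_N>0$, put
\[
 \zeta(n,z):=e^{\beta_N\omega(n,z)-\lambda(\beta_N)}-1\,,\qquad \sigma_N^2:=\bbE[\zeta(n,z)^2]\,,\qquad
 R_N:=\sum_{n=1}^N\sum_{z\in\Z^2}Q_n(z)^2\sim\frac{\log N}\pi\,.
\]
For $0\le s<t$ and $g,h\in C_c(\R^2)$, writing $a=\lfloor Ns\rfloor$ and $b=\lfloor Nt\rfloor$, the averaged partition function is
\[
 Z_{N;s,t}(g,h):=\frac1N\sum_{x\in\Z^2}g\big(\tfrac x{\sqrt N}\big)\,
 \mathrm E\bigg[h\big(\tfrac{S_b}{\sqrt N}\big)\prod_{a<n\le b}\big(1+\zeta(n,S_n)\big)\,\bigg|\,S_a=x\bigg]\,.
\]
For $\varrho\in C_c([0,\infty)\times\R^2)$, the rescaled disorder is
$\xi_N(\varrho):=\frac1N\sum_{n,z}\varrho(\frac nN,\frac z{\sqrt N})\,\omega(n,z)$.

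By the central limit theorem, $\xi_N$ converges to a space-time white noise $\xi$. In the \emph{critical window}
$\sigma_N^2R_N=1+\frac{\vartheta+o(1)}{\log N}$, with $\vartheta\in\R$, the family $(Z_{N;s,t}(g,h))$ converges to
the critical 2D SHF $\cZ^\vartheta$ \cite{CSZ} (we use the normalisation of \cite[Theorem~3.1]{CD}).
Both convergences are in finite-dimensional distributions, and we need them only in Corollary~\ref{cor:SHF}.

\subsection{Enhanced noise sensitivity and independence from white noise}

Fix finitely many times and test functions, and consider the random vectors
\[
 \mathbf Z_N:=\big(Z_{N;s_j,t_j}(g_j,h_j)\big)_{j\le k}\,,\qquad
 \boldsymbol\xi_N:=\big(\xi_N(\varrho_j)\big)_{j\le\ell}\,.
\]

\begin{theorem}[Asymptotic independence for directed polymers]\label{th:polymer}
Assume $\limsup_N\sigma_N^2R_N\le1$. For all $\eps\in(0,1)$ and all Lipschitz functions
$\varphi,\psi:\R^k\to\R$ and $\chi:\R^\ell\to\R$,
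\begin{align}
 \Cov\big[\varphi(\mathbf Z_N(\omega^\eps)),\psi(\mathbf Z_N(\omega))\big]&=O\big(1/\log N\big)\,,\label{eq:pol1}\\
 \Cov\big[\varphi(\mathbf Z_N),\chi(\boldsymbol\xi_N)\big]&=O\big(1/\sqrt{\log N}\big)\,.\label{eq:pol2}
\end{align}
\end{theorem}

\begin{corollary}[Independence of SHF and white noise]\label{cor:SHF}
In the critical window, the partition functions and the rescaled disorder converge jointly, in finite-dimensional
distributions, to $(\cZ^\vartheta,\xi)$ with $\cZ^\vartheta$ and $\xi$ independent.
\end{corollary}

\begin{proof}
Apply \eqref{eq:pol2} to sines and cosines of linear forms. The joint characteristic function of
$(\mathbf Z_N,\boldsymbol\xi_N)$ then differs by $o(1)$ from the product of the marginal ones, and these converge.
\end{proof}

For finitely valued disorder, \eqref{eq:pol1} without the rate and Corollary~\ref{cor:SHF} are Theorems~3.2 and~3.6 of \cite{CD}.
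For the mollified Stochastic Heat Equation, independence from the noise was proved by Gu and Tsai \cite{GT}.

\subsection{Proof of Theorem~\ref{th:polymer}}

We use \emph{Harris' inequality} \cite{Har,EPW}: two square-integrable, coordinatewise nondecreasing functions of finitely many
independent real random variables have nonnegative covariance. For functions $F,A$ on $\R^n$, write $F\preceq A$
if both $A+F$ and $A-F$ are nondecreasing. Equivalently, $|F(y)-F(x)|\le A(y)-A(x)$ whenever $x\le y$ coordinatewise.

\begin{lemma}[Newman's inequality]\label{lem:newman}
Let $F\preceq A$ and $G\preceq B$ be square-integrable functions of finitely many of the disorder variables. For every $\eps\in[0,1)$,
\[
 \big|\Cov[F(\omega^\eps),G(\omega)]\big|\le\Cov[A(\omega^\eps),B(\omega)]\,.
\]
\end{lemma}

\begin{proof}
Set $\Gamma(F,G):=\Cov[F(\omega^\eps),G(\omega)]$, and let $F',G'$ be nondecreasing. Given the set of resampled indices,
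$F'(\omega^\eps)$ and $G'(\omega)$ are nondecreasing functions of $\omega$ and of the fresh copies, and their conditional
means do not depend on that set. Harris' inequality thus gives $\Gamma(F',G')\ge0$. Hence
\[
 2\Gamma(A,B)-2\Gamma(F,G)=\Gamma(A+F,B-G)+\Gamma(A-F,B+G)\ge0\,,
\]
and the same holds with $-F$ in place of $F$.
\end{proof}

Products of factors $1+\zeta$ are nondecreasing in $\omega$, so
\[
 Z_{N;s,t}(g,h)\preceq\|h\|_\infty\,Z_{N;s,t}(|g|,1)\,,\qquad \xi_N(\varrho)\preceq\xi_N(|\varrho|)\,.
\]
Moreover, if $F_j\preceq A_j$ and $\varphi$ is $L$-Lipschitz for the $\ell^1$ norm, then $\varphi(F_1,\dots,F_k)\preceq L\sum_jA_j$.
We now apply Lemma~\ref{lem:newman}, with $\eps=0$ for \eqref{eq:pol2}, and the Cauchy--Schwarz inequality for the form $\Gamma$
(see Subsection~\ref{sec:prep}). It remains to prove, for $A:=Z_{N;s,t}(|g|,1)$ and $B:=\xi_N(|\varrho|)$, that
\[
 \Cov[A(\omega^\eps),A(\omega)]=O(\sigma_N^2)\,,\qquad \Cov[A,B]=O(\sigma_N)\,.
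\]

Let $u(n,z):=\frac1N\sum_x|g(\frac x{\sqrt N})|\,Q_{n-a}(z-x)$ for $a<n\le b$. Convolution with $Q_{n-a}$ is a contraction of $\ell^2$, so
\[
 U:=\sum_{n,z}u(n,z)^2\le\frac{b-a}{N^2}\sum_xg\big(\tfrac x{\sqrt N}\big)^2=O(1)\,.
\]
Expanding the product in the definition of $A$ gives
\[
 A-\bbE[A]=\sum_{m\ge1}\ \sum_{\substack{a<n_1<\dots<n_m\le b\\ z_1,\dots,z_m\in\Z^2}}
 u(n_1,z_1)\prod_{j=2}^mQ_{n_j-n_{j-1}}(z_j-z_{j-1})\prod_{j=1}^m\zeta(n_j,z_j)\,.
\]
Distinct monomials in $\zeta$ are orthogonal for $\Gamma$, and a monomial of degree $m$ paired with itself gives $((1-\eps)\sigma_N^2)^m$.
Since $R_{b-a}\sim R_N$, we have $(1-\eps)\sigma_N^2R_{b-a}\le1-\eps/2$ for large $N$, whence
\[
 \Cov[A(\omega^\eps),A(\omega)]\le U\sum_{m\ge1}\big((1-\eps)\sigma_N^2\big)^mR_{b-a}^{m-1}\le\frac{2U\sigma_N^2}\eps\,.
\]
Finally, $B$ is linear in $\omega$, so it is orthogonal to all terms with $m\ge2$. The sum of the terms with $m=1$ has $L^2$ norm $\sigma_N\sqrt U$.
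Therefore $\Cov[A,B]\le\sigma_N\sqrt U\,\|B\|_2=O(\sigma_N)$.\qed

\section{Proof of noise sensitivity criteria}\label{sec:proof}

\subsection{Preparation}\label{sec:prep}

\emph{The space $\cV$ is stable under integrating out any set of variables.} Indeed, fix $i$. If $\omega_i$ is integrated out,
the new $i$-th sections are constants. If not, they are averages of vectors in the closed subspace $\cV_i$.

It follows that \emph{it suffices to prove \eqref{eq:bound} for finite $\bbT$}. For $\bbT=\N$, the functions
$f_n:=\bbE[f\,|\,\omega_1,\dots,\omega_n]$ lie in $\cV$ and converge to $f$ in $L^2$, and $\cW[f_n]\le\cW[f]$ by Jensen's inequality.
Since $\omega^\eps$ has the law of $\omega$, both the covariance and the variance pass to the limit.

Let then $\bbT=\{1,\dots,n\}$. The $\bbE_i$ are commuting orthogonal projections of $L^2$, and they are contractions of $L^1$.
For $r\in[0,1]$ define
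\begin{equation}\label{eq:T}
 T^r:=\prod_{i=1}^n(\bbE_i+r\,\delta_i)=\sum_{I\subseteq\bbT}r^{|I|}\,\Pi_I\,,\qquad
 \Pi_I:=\prod_{i\in I}\delta_i\prod_{j\notin I}\bbE_j\,.
\end{equation}
Each $\Pi_I$ is an orthogonal projection. The operator $T^r$ is self-adjoint, commutes with the $\bbE_i$, and satisfies $T^rT^r=T^{r^2}$.
Since $\bbE_i+(1-\eps)\delta_i=(1-\eps)\,\mathrm{Id}+\eps\,\bbE_i$, for centred $f,g$ we have
\[
 \Cov[f(\omega^\eps),g(\omega)]=\langle T^{1-\eps}f,g\rangle\,.
\]
In particular this form is symmetric and positive semidefinite. By approximation, the same is true for infinite $\bbT$.

\subsection{The key bound}\label{sec:key}

\begin{theorem}[Key bound]\label{th:key}
Suppose that $p\in(1,2)$ and $\eta\in(0,1)$ satisfy
\begin{equation}\label{eq:H}
 \|a+\eta X\|_2\le\|a+X\|_p\qquad\forall a\in\R,\ X\in\cX\,.
\end{equation}
Then \eqref{eq:bound} holds for all $f\in\cV$ and $\eps\in(0,1)$, with
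$\gamma=\big(\frac2p-1\big)\min\big\{1,\frac{\log(1-\eps)}{\log\eta^2}\big\}$.
\end{theorem}

\begin{proof}
We may assume that $\bbT=\{1,\dots,n\}$ and $\bbE[f]=0$. Set $\theta:=\frac2p-1$ and $C(r):=\langle T^rf,f\rangle$. We have to bound $C(1-\eps)$.

\smallskip
\emph{Step 1: Minkowski.} We claim that $\|T^\eta g\|_2\le\|g\|_p$ for all $g\in\cV$. For $n=1$ this is \eqref{eq:H}.
For $n>1$, write $x=\omega_1$ and $y=(\omega_2,\dots,\omega_n)$, and factor $T^\eta=T_xT_y$ accordingly. Then
\[
 \big\|\,\|T_xT_yg\|_{L^2_x}\big\|_{L^2_y}
 \le\big\|\,\|T_yg\|_{L^p_x}\big\|_{L^2_y}
 \le\big\|\,\|T_yg\|_{L^2_y}\big\|_{L^p_x}
 \le\big\|\,\|g\|_{L^p_y}\big\|_{L^p_x}\,.
\]
The first inequality is \eqref{eq:H}, applied to the $x$-sections of $T_yg\in\cV$. The second is Minkowski's integral inequality, as $p\le2$.
The third is the induction hypothesis for $g(x,\cdot)$, which by Fubini's theorem has all its sections in the spaces $\cV_i$ for a.e.\ $x$.

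\smallskip
\emph{Step 2: H\"older.} The martingale differences $d_k:=\bbE_{k+1}\cdots\bbE_n\,\delta_kf$ lie in $\cV$, sum to $f$, and satisfy
$\|d_k\|_1\le\|\delta_kf\|_1$ and $\sum_k\|d_k\|_2^2=\Var[f]$. The functions $T^\eta d_k$ are the martingale differences of $T^\eta f$, so they are orthogonal too.
We use Step~1 and then H\"older's inequality twice, noting that $\frac1p=\theta+\frac{1-\theta}2$:
\[
 C(\eta^2)=\sum_k\|T^\eta d_k\|_2^2\le\sum_k\|d_k\|_p^2
 \le\sum_k\|d_k\|_1^{2\theta}\,\|d_k\|_2^{2(1-\theta)}\le\cW[f]^\theta\,\Var[f]^{1-\theta}\,.
\]

\smallskip
\emph{Step 3: Jensen.} By \eqref{eq:T}, $C(r)=\sum_Ic_I\,r^{|I|}$ with $c_I=\|\Pi_If\|_2^2\ge0$ and $\sum_Ic_I=\Var[f]$.
If $1-\eps\le\eta^2$, then $C(1-\eps)\le C(\eta^2)$ and we are done. Otherwise $1-\eps=\eta^{2s}$ with
$s=\frac{\log(1-\eps)}{\log\eta^2}\in(0,1)$, and the concavity of $t\mapsto t^s$ gives
\[
 C(1-\eps)=\sum_Ic_I\,\big(\eta^{2|I|}\big)^s\le C(\eta^2)^s\,\Var[f]^{1-s}\le\cW[f]^{\theta s}\,\Var[f]^{1-\theta s}\,.\qedhere
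\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proofmain}

What remains concerns a single random variable.

\begin{lemma}\label{lem:rio}
For $q>2$, $a\in\R$ and any centred $X\in L^q$, we have $\|a+X\|_q^2\le a^2+(q-1)\|X\|_q^2$.
\end{lemma}

\begin{proof}
The case $a=0$ is clear, so let $a\ne0$. The function $m(t):=\bbE|a+tX|^q$ is $C^2$, with $m\ge|a|^q>0$ and $m'(0)=0$.
Thus $\phi:=m^{2/q}$ satisfies $\phi(0)=a^2$ and $\phi'(0)=0$. Dropping the nonpositive term that contains $(m')^2$, and then using H\"older's inequality, we get
\[
 \phi''\le\tfrac2q\,m^{\frac2q-1}\,m''=2(q-1)\,\|a+tX\|_q^{2-q}\;\bbE\big[|a+tX|^{q-2}X^2\big]\le2(q-1)\|X\|_q^2\,.
\]
Taylor's formula for $\phi(1)$ concludes the proof.
\end{proof}

For $X\in\cX$, the lemma and Assumption~\ref{hyp} give $\|a+\eta X\|_q^2\le a^2+(q-1)\eta^2M_q^2\|X\|_2^2$. This proves the lower bound in \eqref{eq:etabounds}.
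The same computation gives $\phi''(0)=2(q-1)\|X\|_2^2$, that is,
\[
 \|1+\eta tX\|_q^2=1+(q-1)\,\eta^2t^2\|X\|_2^2+o(t^2)\qquad\text{as }t\to0\,.
\]
Comparing with $\|1+tX\|_2^2=1+t^2\|X\|_2^2$ for some $X\neq0$ proves the upper bound.

Now take $\eta=\eta_q$ and $p=q/(q-1)$. By H\"older's inequality and \eqref{eq:eta}, applied to $\eta X\in\cX$,
\[
 \|a+\eta X\|_2^2=\bbE\big[(a+X)(a+\eta^2X)\big]\le\|a+X\|_p\,\|a+\eta^2X\|_q\le\|a+X\|_p\,\|a+\eta X\|_2\,.
\]
So \eqref{eq:H} holds, and Theorem~\ref{th:key} gives the claim because $\frac2p-1=1-\frac2q$.\qed

\subsection{Proof of Corollary~\ref{cor:all}}

(a) By \eqref{eq:etabounds}, the exponent \eqref{eq:gamma} is bounded below by a positive constant that depends only on $\eps$, $q$ and $M_q$.
By Remark~\ref{rem:compare}, the bound \eqref{eq:bound} holds for every $f_N$ with this constant as exponent.

(b) For $q\in(2,\bar q]$, H\"older's inequality shows that Assumption~\ref{hyp} holds with $M_q=M_{\bar q}^{\tau}$, where
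$\tau=(\frac12-\frac1q)/(\frac12-\frac1{\bar q})$. By \eqref{eq:etabounds}, $\eta_q\to1$ as $q\downarrow2$, so the set defining $q(\eps)$ is not empty.
For $q$ in this set the exponent \eqref{eq:gamma} equals $1-2/q$, and we let $q\to q(\eps)$ within the set.
If $\eta_q=1/\sqrt{q-1}$, choose $q=1+\frac1{1-\eps}$. For symmetric bits $M_q=1$, so the two bounds in \eqref{eq:etabounds} coincide.

(c) Assumption~\ref{hyp} holds with $\cV_i=L^2(\mu_i)$ and $M_q=\mu_{\min}^{-1/2}$, where $\mu_{\min}$ is the mass of the smallest atom.
If $\omega'$ is obtained by resampling $\omega_k$ alone, then $\|\delta_kF\|_1\le\|F(\omega)-F(\omega')\|_1\le2\|\delta_kF\|_1$ for any $F\in L^1$.
For $\varphi$ that is $L$-Lipschitz in the $\ell^1$ norm, it follows that $\cW[\varphi(f_N)]\le4mL^2\sum_j\cW[f_N^{(j)}]\to0$.
Apply (a) to $\varphi(f_N)$ and to $\psi(f_N)$, and conclude by the Cauchy--Schwarz inequality.\qed

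\subsection{Proof of Theorem~\ref{th:minimal}}

Given $X\in\cX$, set $Y:=\sgn X-\bbE[\sgn X]$. Then $\bbE[Y]=0$ and $\bbE[XY]=\|X\|_1$. Since $|Y|\le2$ and $\bbE[Y^2]\le1$, we have $\|Y\|_4^2\le2$.
With $t:=\|X\|_1/6$, H\"older's inequality and Lemma~\ref{lem:rio} for $q=4$ give
\[
 a^2+6t^2=\bbE\big[(a+X)(a+tY)\big]\le\|a+X\|_{4/3}\,\|a+tY\|_4\le\|a+X\|_{4/3}\,\sqrt{a^2+6t^2}\,.
\]
Hence $\|a+X\|_{4/3}^2\ge a^2+\frac16\|X\|_1^2$. Under \eqref{eq:L1L2}, this yields \eqref{eq:H} with $p=\frac43$ and $\eta^2=1/(6M^2)$,
and Theorem~\ref{th:key} applies.

If \eqref{eq:L1L2} fails for every $M$, choose $f_N\in\cX$ with $\|f_N\|_2=1$ and $\|f_N\|_1\to0$. Each $f_N$ depends on one variable only,
so $\cW[f_N]=\|f_N\|_1^2\to0$ while $\Cov[f_N(\omega^\eps),f_N(\omega)]=1-\eps$.\qed

\end{document}
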